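\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theointro}{Theorem}
\newtheorem{corointro}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\hcan}{\widehat{h}_\phi}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\Dhat}{\widehat{\Delta}}
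\newcommand{\nuhat}{\widehat{\nu}}
\newcommand{\Gdiv}{\Gamma_{\mathrm{div}}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\acar}{\mathfrak{a}}
\newcommand{\pcar}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\title[Heights on the division fields of Drinfeld modules]
{Lower bounds for the canonical height on the division fields of non-isotrivial Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a Drinfeld module of generic characteristic over a finitely generated field $K$, and assume that $\phi$ cannot be defined over the algebraic closure of $\F_q(T)$. When $\phi$ has rank at least $3$ and large monodromy, we prove the analogue of R\'emond's conjecture in degree one: the field generated by \emph{all} division points of a finitely generated submodule contains no other points of very small canonical height. The bound extends to all algebraic points and is polynomial in the degree over that field. In particular the torsion field of $\phi$ has the Bogomolov property, and no supersingular place is needed. Without any condition on the rank or the monodromy, we prove the Bogomolov property for every Galois extension of $K$ whose group satisfies a non-trivial law.
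\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Put $A:=\F_q[T]$ and $k:=\F_q(T)$, where $q$ is a power of a prime $p$. Let $K$ be a finitely generated extension of $k$ and let $\phi$ be a Drinfeld $A$-module of rank $r$ over $K$, given by
\[\phi_T=T+g_1\tau+\cdots+g_r\tau^r.\]
Its canonical height $\hcan$ was constructed by L.~Denis \cite{Den} when $K/k$ is finite and by J.~T.-Y.~Wang \cite{Wan} in general. Following H.~Bauch\`ere \cite{Bau}, we say that a field $L\subset\Kbar$ has property (B,$\phi$) if $\hcan$ is bounded away from zero on the non-torsion points of $L$.

For $K/k$ finite, S.~David and A.~Pacheco \cite{DP} established (B,$\phi$) for the maximal abelian extension of $K$. For $\phi$ with complex multiplication, Bauch\`ere \cite{Bau} extended this to central extensions of fields with bounded local degrees above one place, in analogy with the theorem of F.~Amoroso, S.~David and U.~Zannier \cite{ADZ}. Bounds in terms of the degree over $K$ are due, among others, to D.~Ghioca \cite{Ghi}, who stated the Lehmer problem over finitely generated fields, and to V.~Bosser and A.~Galateau \cite{BG}.

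The proofs of (B,$\phi$) rest on a Frobenius congruence which must hold, with one and the same Galois element, at all places above a given prime. They therefore do not reach the fields generated by torsion points or division points, where Frobenius elements have large conjugacy classes. The same obstacle exists over number fields. P.~Habegger \cite{Hab} avoided it for the torsion field of an elliptic curve over $\mathbb{Q}$ by using a supersingular prime; for general abelian varieties the question is open (see \cite{CPT}). G.~R\'emond \cite{Rem} conjectured much more: the field generated by the division points of a finitely generated group should contain no unexpected small points. For the multiplicative group this is known when one divides by finitely many primes only \cite{Amo,CDPT}.

In this article we prove the Drinfeld analogue of this conjecture, with division by all elements of $A$, for a large class of modules. We call $\phi$ \emph{non-isotrivial} if it is not isomorphic over $\Kbar$ to a module defined over $\kbar$. Write $K$ as a finite extension of $k(u_1,\dots,u_d)$ and put $F:=k(u_1,\dots,u_{d-1})$. Then $\phi$ is a family of Drinfeld modules over a curve defined over $F$. It has \emph{large monodromy} if the monodromy group of its period lattice has finite index in $\GL_r(A)$ (see \S\ref{sec:prelim} for the precise definitions). For a submodule $\Gamma$ of $\phi(\Kbar)$, let $\Gdiv$ be the set of $x\in\Kbar$ such that $\phi_a(x)\in\Gamma$ for some non-zero $a\in A$.

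\begin{theointro}\label{th:div}
Assume that $r\geq3$ and that $\phi$ has large monodromy. Let $\Gamma$ be a finitely generated submodule of $\phi(\Kbar)$ and let $L:=\Fbar K(\Gdiv)$. Then there is a constant $c_0>0$ such that every $\alpha\in\Kbar\setminus\Gdiv$ satisfies
\[\hcan(\alpha)\geq\frac{c_0}{[L(\alpha):L]^{24r+36}}.\]
In particular, $\hcan\geq c_0$ on $K(\Gdiv)\setminus\Gdiv$.
\end{theointro}

The monodromy is large as soon as $\phi$ has stable reduction of rank $r-1$ at one place of $K/F$ (Proposition~\ref{prop:large}). This is the generic kind of degeneration. It occurs, for example, whenever the $g_i$ lie in $F[u_d]$ and $g_r$ has a root which is not a root of $g_{r-1}$. Taking $\Gamma=0$, we obtain an analogue of Habegger's theorem with no hypothesis of supersingular reduction.

\begin{corointro}
Assume that $r\geq3$ and that $\phi$ has stable reduction of rank $r-1$ at some place of $K/F$. Then $K(\phi_\tors)$ has property \textup{(B,$\phi$)}.
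\end{corointro}

The first half of the proof applies to all non-isotrivial modules and gives a second result. Recall that a group \emph{satisfies the law} $w$, where $w$ is an element of a free group, if every substitution of its elements into $w$ gives the identity.

\begin{theointro}\label{th:law}
Let $\phi$ be non-isotrivial and let $w$ be a non-trivial element of a free group. There is a constant $c_1>0$ such that, for every Galois extension $M/K$ whose group satisfies the law $w$, every non-torsion point $\alpha\in M$ has $\hcan(\alpha)\geq c_1$.
\end{theointro}

\begin{corointro}\label{cor:law}
Let $\phi$ be non-isotrivial and let $M/K$ be a Galois extension with group $G$. If $G/Z(G)$ has finite exponent, or if $G$ is solvable of finite derived length, then $M$ has property \textup{(B,$\phi$)}.
\end{corointro}

\begin{proof}
Take $w=[x^e,y]$ in the first case and an iterated commutator in the second.
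\end{proof}

Over number fields the case of finite exponent is treated in \cite{ADZ} through S.~Checcoli's theorem on local degrees, and its function field version is the subject of the closing remark of \cite{Bau}. Checcoli's theorem fails when $p$ divides the exponent \cite{Bau2}. Corollary~\ref{cor:law} shows that, for non-isotrivial modules, the height bound holds nevertheless.

Our results have two limits. They do not apply to modules defined over $\kbar$, which are those considered in \cite{DP,Bau}, and the exponent in Theorem~\ref{th:div} should be $1$.

The proofs use no congruence. At a place above $\infty$, most conjugates of a point of small height are close to a torsion point, and so have coordinates in $(k_\infty/A)^r$. These play the part of the Betti coordinates of complex geometry (see \cite{ACZ}). We show that monodromy acts on them almost as it does on true torsion points. For Theorem~\ref{th:div}, a spectral gap and the Fourier proof of the linearity test \cite{BCHKS} then produce a division point $\delta$ such that many conjugates of $\alpha-\delta$ are very close to $0$. A Moore determinant shows that this is impossible unless $\alpha-\delta$ is torsion.

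Section~\ref{sec:prelim} collects what we need on heights and monodromy. Section~\ref{sec:law} contains the metric estimates and the proof of Theorem~\ref{th:law}. Theorem~\ref{th:div} is proved in Section~\ref{sec:div}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
Let $k_\infty:=\F_q(\!(1/T)\!)$, with $|T|=q$. Vectors carry the maximum norm. Put $\T:=k_\infty/A$, and for $\xi\in\T^n$ let $\|\xi\|$ be the least norm of a lift of $\xi$. Let $\psi$ be the character of $\T$ obtained by applying a fixed non-trivial character of $\F_q$ to the coefficient of $T^{-1}$. If $\Ahat$ is the profinite completion of $A$, the pairing $\psi(v\zeta)$ identifies $k^n/A^n\subset\T^n$ with the dual of $\Ahat^n$. We write $E_{ij}(a)$ for the elementary matrices.

We fix $d\geq1$ and put $F:=k(u_1,\dots,u_{d-1})$ and $u:=u_d$. The field $K$ is a finite extension of $F(u)$. We give $F$ the Gauss absolute value with $|u_i|=1$, extend it to the algebraic closure $\Fbar$ of $F$ in $\Kbar$, and call $\CC$ the completion of $\Fbar$. Thus $|\CC^*|=q^{\mathbb{Q}}$. Put
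\[K_0:=\Fbar K,\qquad G:=\Aut(\Kbar/K_0),\]
and let $\PP$ be the Haar probability measure on $G$. The variable in $G$ is always called $\sigma$.

The letter $C$ denotes positive constants. They may depend on $\phi$, $K$, $\Gamma$, $w$ and on auxiliary choices made once and for all, but never on the point whose height is being estimated or on the parameters $\eps$ and $X$.

\subsection{Heights}
Let $x\in\Kbar$ be a root of the irreducible polynomial $\sum_{i=0}^m a_iZ^i\in\F_q[T,u_1,\dots,u_d][Z]$, with $a_m\neq0$. Its Weil height is
\[h(x):=\frac1m\max_i\deg a_i,\]
where $\deg$ is the total degree. This is the height attached to the prime divisors of $\mathbb{P}^{d+1}_{\F_q}$, as in \cite[\S3]{Ghi}. The canonical height is
\[\hcan(x):=\lim_{m\to\infty}q^{-rm}h(\phi_{T^m}(x)).\]
It is subadditive and invariant under $\Aut(\Kbar/K)$, it differs from $h$ by a bounded function, and $\hcan(\phi_a(x))=|a|^r\,\hcan(x)$.

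For $f\in\Kbar$, choose a finite extension $K'/K_0$ containing $f$. Let $\deg_0f$ be the degree of $f$ on the curve over $\Fbar$ with function field $K'$, divided by $[K':K_0]$. If $\sum a_iZ^i$ is the polynomial of $f$, its factors over $\Fbar$ are conjugate, so $\deg_0f/\deg_0u=\max_i\deg_ua_i/m$. Hence
\begin{equation}\label{eq:deg}
\deg_0f\leq C\,h(f).
\end{equation}

\subsection{Periods and monodromy}\label{ss:mono}
Let $\beta_1,\dots,\beta_s\in K$ be $A$-linearly independent points of $\phi$, where $s\geq0$. Let $\Gamma$ be the module that they generate, and put
\[n:=r+s,\qquad L:=K_0(\Gdiv).\]
Let $B$ be a smooth affine curve over $\Fbar$ with function field $K_0$, on which the $g_i$, $g_r^{-1}$ and the $\beta_j$ are regular. Let $B^\an$ be the associated Berkovich curve over $\CC$.

Every fibre of $\phi$ over $B^\an$ has an exponential $\exp$, whose kernel is a lattice of rank $r$. Consider the row vectors $\omega=(\omega_1,\dots,\omega_n)$ such that $\omega_1,\dots,\omega_r$ is a basis of the lattice and $\exp(\omega_{r+j})=\beta_j$. They form an \'etale covering space of $B^\an$. For $s=0$ it is the pull-back of Drinfeld's uniformization of the moduli space \cite{Dri}. The logarithms of the $\beta_j$ exist on finite \'etale covers of small open sets, by the Weierstrass preparation theorem. This covering is a torsor under the group of matrices
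\[\gamma=\begin{pmatrix}\gamma'&m\\0&1_s\end{pmatrix},\qquad\gamma'\in\GL_r(A),\quad m\in\Mat_{r,s}(A),\]
acting by $\omega(\gamma y)=\omega(y)\gamma^{-1}$. We fix a connected component $Y$ and call its stabilizer $\Delta$ the \emph{monodromy group}.

For a column vector $\zeta\in k_\infty^n$, put $e(\zeta):=\exp(\omega\zeta)$. This is an analytic function on $Y$ which depends only on $\zeta$ modulo $A^r\times0$. We identify $\T^r$ with $\T^r\times0\subset\T^n$, so that $e(\xi)$ is defined for $\xi\in\T^r$. The functions $e(\zeta)$ with $\zeta\in k^n$ are exactly the division points of $\Gamma$, and we identify $L$ with the field that they generate over $K_0$. Then $\Delta$ acts on $L$ by $\gamma f=f\circ\gamma^{-1}$, that is,
\[\gamma\,e(\zeta)=e(\gamma\zeta).\]
A connected finite \'etale cover of $B$ has a connected analytification. Hence $\Delta$ is dense in $\Gal(L/K_0)$, which is therefore the closure $\Dhat$ of $\Delta$ in $\GL_n(\Ahat)$.

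\begin{defi}
The module $\phi$ has \emph{large monodromy} if the group $\Delta$ obtained for $s=0$ has finite index in $\GL_r(A)$.
\end{defi}

This property is unaffected if we enlarge $K$ by a finite extension or replace $\phi$ by an isomorphic module. We shall use two known theorems.

\begin{theo}[Breuer--Pink \cite{BP}]\label{th:BP}
Let $s=0$. Assume that $\phi$ is not isomorphic over $\Kbar$ to a module defined over $\Fbar$, and that its endomorphisms are defined over $K$. Put $k':=\End(\phi)\otimes_Ak$ and $r':=r/[k':k]$. Then $r'\geq2$, the group $\Delta$ acts $k'$-linearly on $k^r\simeq k'^{\,r'}$, and its ad\`elic closure contains an open subgroup of $\SL_{r'}$ over the finite ad\`eles of $k'$. In particular its Zariski closure over $k'$ contains $\SL_{r'}$.
\end{theo}

The inequality $r'\geq2$ holds because modules with complex multiplication can be defined over $\kbar$. In \cite{BP} the base field is the completed algebraic closure of $k_\infty$. The statement only concerns the geometric Galois action on torsion points, so it applies here through any $k$-embedding of $\Fbar$ in that field.

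\begin{theo}[Bass--Milnor--Serre \cite{BMS}, Tits \cite{Tit}; see also \cite{Nic}]\label{th:BMS}
Let $r\geq3$. Every subgroup of finite index in $\SL_r(A)$ contains a principal congruence subgroup. For every non-zero ideal $\acar$ of $A$, the matrices $E_{ij}(a)$ with $a\in\acar$ generate a subgroup of finite index.
\end{theo}

\subsection{A criterion for large monodromy}

\begin{prop}\label{prop:large}
Let $r\geq3$. Assume that there is a place $v$ of $K/F$ such that $v(g_i)\geq0$ for all $i$ and $v(g_r)>v(g_{r-1})=0$. Then $\phi$ has large monodromy.
\end{prop}

\begin{proof}
Take $s=0$. We first find transvections in $\Delta$. Let $b_0$ be a point above $v$ on the projective model of $B$, and let $\ell$ be the order of $g_r$ at $b_0$. The fibre at $b_0$ has rank $r-1$. Choose a basis $\omega_1,\dots,\omega_{r-1}$ of its lattice which realizes the successive minima.

The exponential varies analytically near $b_0$ and has derivative $1$. By Hensel's lemma, its zeros in any given ball vary analytically on a small enough disc around $b_0$ and keep their absolute values. So the $\omega_i$ extend to such a disc, and at each $b\neq b_0$ they are the first $r-1$ vectors of a basis $\omega_1,\dots,\omega_r$ realizing the successive minima. Moreover $|\omega_r|\to\infty$ as $b\to b_0$. Such a basis is orthogonal over $k_\infty$ \cite{Tag}. Put $\Lambda':=A\omega_1+\cdots+A\omega_{r-1}$.

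Let $b$ be the Berkovich point defined by the disc of small radius $\varrho\notin q^{\mathbb{Q}}$ around $b_0$. Its residue field $\mathcal{H}(b)$ has value group $\varrho^{\mathbb{Z}}q^{\mathbb{Q}}$. Put $z:=\omega_r/T$ and $N:=\#\{\lambda\in\Lambda':|\lambda|<|z|\}$. By orthogonality,
\[|\exp z|=|z|\prod_{\lambda\in\Lambda',\ 0<|\lambda|<|z|}|z/\lambda|\ \in\ |z|^Nq^{\mathbb{Q}}.\]
On the other hand, $\exp z$ is a root of $\phi_T$ different from the $q^{r-1}$ bounded roots $\exp(\Lambda'/T)$. The Newton polygon of $\phi_T$ gives
\[|\exp z|^{q^r-q^{r-1}}=|g_{r-1}/g_r|\in\varrho^{-\ell}q^{\mathbb{Q}}.\]
Hence $|z|\notin q^{\mathbb{Q}}$, and the separable extension $\mathcal{H}(b)(\omega_r)/\mathcal{H}(b)$ has ramification index at least $N/\ell$.

The conjugates of $\omega_r$ lie in $\F_q^*\omega_r+W$, where $W:=\{\lambda\in\Lambda':|\lambda|\leq|\omega_r|\}$ has at most $q^{r-1}N$ elements. So the Galois group contains the translations of $\omega_r$ by a subgroup of index at most $\ell q^r$ in $W$. This Galois group is the stabilizer of a point above $b$ in the covering of the punctured disc by the bases which begin with $\omega_1,\dots,\omega_{r-1}$. Changing the point multiplies the group of translations by an element of $\F_q^*$, so we may take the point in a fixed connected component. Letting $\varrho\to0$, we obtain a non-zero row vector $\chi$ and a subgroup $U$ of finite index in $A^r\cap\ker\chi$ such that
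\[1+x\chi\in\Delta\quad\text{for all }x\in U.\]

The field $\End(\phi)\otimes k$ commutes with a subgroup of finite index of these transvections. It therefore preserves the hyperplane $\ker\chi$, and so it equals $k$. By Theorem~\ref{th:BP}, the group $\Delta$ is irreducible on $k^r$. Thus $r$ translates of $\chi$ form a basis of the dual space. In the corresponding coordinates, each group $U_{ij}:=\{a\in A:E_{ij}(a)\in\Delta\}$ has finite index in $A$.

For distinct $i,j,l$, taking commutators gives $U_{il}U_{lj}\subset U_{ij}$. If an $\F_p$-linear form $f$ on $A$ vanishes on $U_{ij}$, the bilinear form $f(xy)$ thus has finite rank. Its radical is a non-zero ideal on which $f$ vanishes. There are finitely many such $f$, so $U_{ij}$ contains a non-zero ideal. Theorem~\ref{th:BMS} now gives the result, since a change of coordinates over $k$ preserves the commensurability class of $\SL_r(A)$.
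\end{proof}

\section{Proof of Theorem \ref{th:law}}\label{sec:law}

It suffices to prove each theorem after a finite extension of $K$ and for a module isomorphic to $\phi$. From now on we therefore assume that $g_r=1$, that $\phi[T]\subset K$ and that all endomorphisms of $\phi$ are defined over $K$. We also assume that
\begin{equation}\label{eq:x0}
\text{some }x_0\in\phi[T]\text{ does not lie in }\Fbar.
\end{equation}
If $\phi$ has large monodromy, this is automatic. If $\phi$ is only non-isotrivial, some $x_0\in\phi[T]$ is transcendental over $k$, and \eqref{eq:x0} holds after renumbering the $u_i$, which does not change the height.

We keep the notation of \S\ref{ss:mono}. Until \S\ref{ss:prooflaw} the integer $s$ is arbitrary.

\subsection{Metric inequalities}
Fix a point $y_0\in Y$ of type $2$. It defines an absolute value on $L$, which we extend to an absolute value $|\cdot|_0$ on $\Kbar$. Put
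\[\lambda_0(x):=\lim_{m\to\infty}q^{-rm}\log^+|\phi_{T^m}(x)|_0,\qquad
\eta(x):=\hcan(x)+\int_G\lambda_0(\sigma x)\,d\sigma.\]
The function $\eta$ is subadditive, and $\eta(\phi_a(x))=|a|^r\eta(x)$.

\begin{lemm}\label{lem:conj}
Every $\alpha\in\Kbar$ has a conjugate $\alpha'$ over $K$ such that $\eta(\alpha')\leq C\,\hcan(\alpha)$.
\end{lemm}

\begin{proof}
Since $y_0$ is not a classical point, $|u-c|_0$ is bounded below for $c\in\Fbar$. The leading coefficient in $u$ of a non-zero $a\in\F_q[T,u_1,\dots,u_d]$ has absolute value at least $1$. Factoring $a$ over $\Fbar$ gives $\log|a|_0\geq-C\deg a$, and clearly $\log|a|_0\leq C\deg a$.

By Gauss's lemma, the mean of $\log^+|\cdot|_0$ over the roots of $\sum_{i=0}^ma_iZ^i$ is $\log\max_i|a_i/a_m|_0$. So the mean of $\log^+|\cdot|_0$ over the conjugates of any $x$ over $F(u)$ is at most $Ch(x)$. The same holds over $K$, because $K/F(u)$ is finite. Taking $x=\phi_{T^m}(\alpha)$ and letting $m\to\infty$, we see that the mean of $\lambda_0$ over the conjugates of $\alpha$ over $K$ is at most $C\,\hcan(\alpha)$. These conjugates are a union of $G$-orbits, and on one of them the mean is no larger.
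\end{proof}

We shall move $|\cdot|_0$ along $Y$. We use the following standard facts on a finite morphism of smooth Berkovich curves (see for instance \cite{ABBR}). The preimage of a segment joining two points of type $2$ is a finite graph. After subdivision, each edge is mapped homeomorphically onto its image and its length is multiplied by the local degree. The local degrees above a given point add up to the degree of the morphism.

Any point $y_1\in Y$ of type $2$ is joined to $y_0$ by an arc $(y_t)_{0\leq t\leq1}$, whose image in $B^\an$ is a concatenation of finitely many segments of finite length. For each finite normal extension of $K_0$, this image has a finite, non-empty set of lifts to the corresponding curve which start at $|\cdot|_0$ and are compatible with $(y_t)$. Passing to the inverse limit, we obtain absolute values $|\cdot|_t$ on $\Kbar$ which extend those defined by $y_t$ on $L$ and depend continuously on $t$. We call such a family a \emph{path}, and we define $\lambda_t$ in the same way as $\lambda_0$. In the next three statements a path is fixed and the constants depend on it.

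The first is a non-archimedean form of the length--area inequality.

\begin{lemm}\label{lem:energy}
Let $f\in\Kbar^*$, $a\in\mathbb{R}$ and $\theta>0$. Then
\[\PP\Bigl(\min_t\log|\sigma f|_t\leq a\ \text{ and }\ \max_t\log|\sigma f|_t\geq a+\theta\Bigr)\leq\frac{C\,h(f)}{\theta}.\]
\end{lemm}

\begin{proof}
Let $B'$ be the curve of a normal extension of $K_0$, of finite degree $N$, which contains $f$. Let $\varphi$ be the function $\log|f|$ on $B'^{\,\an}$, truncated below at $a$ and above at $a+\theta$. Let $\varphi_\sigma$ be the same truncation of $t\mapsto\log|\sigma f|_t$.

Let $I$ be one of the segments which make up the path, parametrized by length, and let $I'$ be its preimage in $B'^{\,\an}$. Subdivide so that $\varphi$ is affine on each edge of $I'$. The translate by $\sigma$ of the lift of $I$ runs through a given edge, of local degree $m$, with probability $m/N$. The image of this edge is $m$ times longer, so the slope of $\varphi$ is divided by $m$. Therefore
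\[\int_G\int_I|\varphi_\sigma'|^2\,d\sigma=\frac1N\int_{I'}|\varphi'|^2=\frac1N\int_a^{a+\theta}\Bigl(\sum_{x\in I',\ \varphi(x)=b}|\varphi'(x)|\Bigr)db.\]
For all but finitely many $b$, the slopes in the inner sum are non-zero. The points $x$ are then mapped by $f$ to the Berkovich point of the disc $\{\log|Z|\leq b\}$, and $|\varphi'(x)|$ is the local degree of $f$ at $x$. So the inner sum is at most $N\deg_0f$.

Summing over the segments and using \eqref{eq:deg}, we find that the integral of $|\varphi_\sigma'|^2$ along the path has mean at most $C\theta\,h(f)$. For the $\sigma$ in the statement this integral is at least $\theta^2/C$, by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemm}\label{lem:exp}
There is a constant $c\geq2$ such that, for all $t$ and all $x\in\Kbar$:
\begin{enumerate}
\item $|e(\zeta)|_t\leq c\,|\zeta|$ for all $\zeta\in k_\infty^n$ with $|\zeta|<c^{-2}$;
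\item $\|\xi\|\leq c\,|e(\xi)|_t$ for all $\xi\in\T^r$;
\item $|\phi_a(x)|_t=|a|\,|x|_t$ for all $a\in A$ with $|a|\,|x|_t<1/c$;
\item if $q^j>c^2$ and $\lambda_t(x)\leq q^{-rj}$, then $|x-e(\xi)|_t\leq c\,q^{-j}$ for some $\xi\in T^{-j}A^r/A^r$.
\end{enumerate}
\end{lemm}

\begin{proof}
The path and the unit spheres of $k_\infty^r$ and $k_\infty^n$ are compact. So for $c$ large we have $|\omega\zeta|_t\leq c|\zeta|$ on $k_\infty^n$ and $|\omega\xi|_t\geq|\xi|/c$ on $k_\infty^r\times0$. In particular all non-zero periods have absolute value at least $1/c$, and $\exp$ is an isometry of the open disc of radius $1/c$ onto itself. This gives (1) and (3). It also gives (2) when $|e(\xi)|_t<1/c$, and otherwise (2) is trivial.

Since $\phi_T$ is monic and its coefficients are bounded along the path, $\lambda_t-\log^+|\cdot|_t$ is uniformly bounded. Under the hypothesis of (4), the point $x':=\phi_{T^j}(x)$ has $\lambda_t(x')\leq1$, so $|x'|_t\leq c$ if $c$ is large. The Newton polygon of $\exp(Z)-x'$ provides $z$ with $\exp z=x'$ and $|z|_t\leq c$. Then $x-\exp(z/T^j)$ is killed by $\phi_{T^j}$, and $|\exp(z/T^j)|_t\leq c\,q^{-j}$.
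\end{proof}

\subsection{Monodromy and points of small height}
Along a path, most conjugates of a point of small height stay close to a single torsion point.

\begin{prop}\label{prop:shadow}
Let $\alpha\in\Kbar$ and $0<\eps\leq1$. For all $\sigma$ outside a set of measure at most $C\eps^{-r}\eta(\alpha)$, there is $\xi\in k^r/A^r$ such that
\[|\sigma\alpha-e(\xi)|_t\leq\eps\quad\text{for all }t\in[0,1].\]
\end{prop}

\begin{proof}
We may assume that $\alpha$ is not torsion. Let $j$ be least with $q^j>c^4/\eps$, and put $\theta:=q^{-rj}$. By Markov's inequality, $\PP(\lambda_0(\sigma\alpha)>\theta/4)\leq4\eta(\alpha)/\theta$.

Suppose that $\lambda_0(\sigma\alpha)\leq\theta/4$ and that $\lambda_t(\sigma\alpha)>\theta$ for some $t$. For $m$ large, independently of $\sigma$, the function $f:=\phi_{T^m}(\alpha)$ then satisfies
\[\log|\sigma f|_0\leq q^{rm}\theta/3,\qquad\log|\sigma f|_t\geq2q^{rm}\theta/3.\]
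Apply Lemma~\ref{lem:energy} and let $m\to\infty$. This shows that these $\sigma$ form a set of measure at most $C\,\hcan(\alpha)/\theta$.

For the remaining $\sigma$ we have $\lambda_t(\sigma\alpha)\leq\theta$ for all $t$. By Lemma~\ref{lem:exp}(4), the finitely many closed sets
\[I_\xi:=\{t:|\sigma\alpha-e(\xi)|_t\leq c\,q^{-j}\},\qquad\xi\in T^{-j}A^r/A^r,\]
cover $[0,1]$. If $I_\xi$ meets $I_{\xi'}$, then $\|\xi-\xi'\|\leq c^2q^{-j}$ by Lemma~\ref{lem:exp}(2). As $[0,1]$ is connected and $\|\cdot\|$ is ultrametric, this bound holds whenever $I_\xi$ and $I_{\xi'}$ are non-empty. Then $|e(\xi)-e(\xi')|_t\leq c^3q^{-j}\leq\eps$ for all $t$, by Lemma~\ref{lem:exp}(1). So any $\xi$ with $I_\xi\neq\emptyset$ will do.
\end{proof}

For each $x\in\Kbar$, choose a point $\xi(x)$ of the compact group $\T^r$ at which $|x-e(\xi)|_0$ is minimal. Proposition~\ref{prop:shadow}, applied to the constant path, gives
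\begin{equation}\label{eq:near}
\PP\bigl(|\sigma\alpha-e(\xi(\sigma\alpha))|_0>\eps\bigr)\leq C\eps^{-r}\eta(\alpha).
\end{equation}
Let $\Pi$ be the set of $\pi\in G$ whose restriction $\bar\pi$ to $L$ lies in $\Delta$ and for which there is a constant $C_\pi$ such that
\begin{equation}\label{eq:Pi}
\PP\bigl(\|\xi(\pi\sigma\alpha)-\bar\pi\,\xi(\sigma\alpha)\|>\eps\bigr)\leq C_\pi\,\eps^{-r}\eta(\alpha)
\end{equation}
for all $\alpha\in\Kbar$ and all $0<\eps\leq1$.

\begin{prop}\label{prop:Pi}
The set $\Pi$ is a subgroup of $G$, and the map $\pi\mapsto\bar\pi$ from $\Pi$ to $\Delta$ is surjective.
\end{prop}

\begin{proof}
The first assertion holds because $\PP$ is invariant under translation and each element of $\Delta$ is Lipschitz on $\T^r$.

Let $\gamma\in\Delta$ and choose a path from $y_0$ to $\gamma^{-1}y_0$. Then $|x|_1=|\gamma x|_0$ for $x\in L$. The extensions to $\Kbar$ of an absolute value of $L$ are conjugate over $L$. So $\gamma$ has an extension $\pi\in G$ such that $|x|_1=|\pi x|_0$ for all $x\in\Kbar$. If $\sigma$ and $\xi$ are as in Proposition~\ref{prop:shadow}, the cases $t=0$ and $t=1$ read
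\[|\sigma\alpha-e(\xi)|_0\leq\eps,\qquad|\pi\sigma\alpha-e(\gamma\xi)|_0\leq\eps.\]
By Lemma~\ref{lem:exp}(2), we get $\|\xi(\sigma\alpha)-\xi\|\leq c\eps$ and $\|\xi(\pi\sigma\alpha)-\gamma\xi\|\leq c\eps$. After rescaling $\eps$ this gives \eqref{eq:Pi}.
\end{proof}

\subsection{Conjugates close to zero}
The next statement is a weak form of the equidistribution of small points (compare \cite{BH}). Its point is that it concerns a single orbit of the geometric Galois group $G$.

\begin{prop}\label{prop:zero}
Let $\beta\in\Kbar$ be a non-torsion point and let $0<\eps\leq1$. Then
\[\PP\bigl(|\sigma\beta|_0\leq\eps\bigr)\leq C\bigl(\eps^{1/3}+\eps^{-r}\eta(\beta)\bigr).\]
\end{prop}

\begin{proof}
We may assume that $\eps$ is small and that $\eps^{-r}\eta(\beta)\leq1$. The function $x_0$ of \eqref{eq:x0} is non-constant, so we can fix a path with $|x_0|_1\neq|x_0|_0$. Define $m$ by $q^m\leq\eps^{-1/2}<q^{m+1}$, and put
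\[f:=\prod_{a\in A,\ |a|<q^m}\bigl(x_0-\phi_a(\beta)\bigr).\]

We first bound $h(f)$. The points $v_i:=\phi_{T^i}(\beta)$ with $0\leq i<m$ are linearly independent over $\F_q$. Put $v_m:=x_0$. Moore's identity \cite[\S1.3]{Gos} gives
\[f=\det\bigl(v_i^{q^l}\bigr)_{0\leq l,i\leq m}\Big/\det\bigl(v_i^{q^l}\bigr)_{0\leq l,i<m}.\]
Write $l=rl_1+l_0$ with $0\leq l_0<r$. Then $\tau^{l_0}\phi_{T^{l_1}}$ is monic of degree $l$ in $\tau$. By row operations, we may therefore replace $v_i^{q^l}$ by $\phi_{T^{l_1}}(v_i)^{q^{l_0}}$ in both determinants. Now
\[\hcan(\phi_{T^{l_1}}(v_i))\leq q^{2rm}\,\hcan(\beta)\leq1,\]
so the new entries have Weil height at most $C$. The height of a determinant is at most the sum of the heights of its entries. Thus $h(f)\leq Cm^2$.

Now let $\sigma$ satisfy $|\sigma\beta|_0\leq\eps$ and the conclusion of Proposition~\ref{prop:shadow} for $\beta$. Then $|e(\xi)|_0\leq\eps$. By Lemma~\ref{lem:exp}, we get successively $\|\xi\|\leq c\eps$, then $|\sigma\beta|_t\leq c^2\eps$, and then
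\[|\phi_a(\sigma\beta)|_t\leq c^2\eps^{1/2}<|x_0|_t\]
for all $t$ and all $|a|<q^m$. As $x_0\in K$, it follows that $\log|\sigma f|_t=q^m\log|x_0|_t$. By Lemma~\ref{lem:energy}, these $\sigma$ form a set of measure at most $Cm^2q^{-m}\leq C\eps^{1/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:law}}\label{ss:prooflaw}
Take $s=0$. The group $\SL_{r'}(k')$ contains a non-abelian free group, so Theorem~\ref{th:BP} shows that $\Delta$ does not satisfy the law $w$. The vectors of $k^r$ fixed by all values of $w$ on $\Delta$ thus form a proper $k'$-subspace. It is stable under $\Delta$, so it is zero, by Theorem~\ref{th:BP} again.

By Proposition~\ref{prop:Pi}, there are values $\pi_1,\dots,\pi_l$ of $w$ on $\Pi$ such that the $\bar\pi_i$ have no common non-zero fixed vector. Hence there are matrices $B_i\in\Mat_{r,r}(A)$ and a non-zero $a\in A$ such that
\[\sum_iB_i(\bar\pi_i-1)=a\cdot1_r.\]
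These choices do not depend on $M$.

Let $\alpha\in M$ be a non-torsion point. By Lemma~\ref{lem:conj} we may assume that $\eta(\alpha)\leq C\,\hcan(\alpha)$. The $\pi_i$ act trivially on $M$, so $\pi_i\sigma\alpha=\sigma\alpha$ for all $\sigma$. Let $\eps$ be small. By \eqref{eq:near} and \eqref{eq:Pi}, outside a set of measure $C\eps^{-r}\eta(\alpha)$ we have
\[|\sigma\alpha-e(\xi(\sigma\alpha))|_0\leq\eps,\qquad\|(\bar\pi_i-1)\,\xi(\sigma\alpha)\|\leq\eps\quad(1\leq i\leq l).\]
For such $\sigma$ we get $\|a\,\xi(\sigma\alpha)\|\leq C\eps$, and then $|\sigma\phi_a(\alpha)|_0\leq C\eps$ by Lemma~\ref{lem:exp}. Proposition~\ref{prop:zero}, applied to $\beta=\phi_a(\alpha)$, yields
\[1\leq C\bigl(\eps^{1/3}+\eps^{-r}\,\hcan(\alpha)\bigr).\]
It remains to fix $\eps$ so that $C\eps^{1/3}\leq1/2$. \qed

\section{Proof of Theorem \ref{th:div}}\label{sec:div}

In this section $r\geq3$. Let $\Delta_0:=\SL_r(A)\ltimes\Mat_{r,s}(A)\subset\SL_n(A)$ be the group of matrices $\gamma$ as in \S\ref{ss:mono} with $\det\gamma'=1$. Its closure is $\Dhat_0=\SL_r(\Ahat)\ltimes\Mat_{r,s}(\Ahat)$, with Haar probability measure $dg$. These groups act on row vectors from the right and on column vectors from the left. For $X=q^x$ with $x\geq2$, let $\mathcal{X}$ be the group of row vectors $\chi\in A^n$ with $|\chi|<X$.

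The first two subsections are purely group-theoretic, and their constants depend only on $q$, $r$ and $s$.

\subsection{Three lemmas on $\Delta_0$}
Let $H\simeq\SL_{r-1}(A)\ltimes\Mat_{r-1,s+1}(A)$ be the subgroup of matrices in $\Delta_0$ with first row $(1,0,\dots,0)$.

\begin{lemm}\label{lem:gap}
There is a finite set $S_H\subset H$ such that, in every unitary representation of a congruence quotient of $H$, the distance from a vector $f$ to the invariant vectors is at most $C\max_{\gamma\in S_H}\|\gamma f-f\|$.
\end{lemm}

\begin{proof}
The pair $(\SL_2(A)\ltimes A^2,A^2)$ has relative property (T) \cite{Sha}. The abelian normal subgroup $\Mat_{r-1,s+1}(A)$ is generated by finitely many copies of $A^2$, each contained in such a subgroup of $H$. The corresponding projections commute, so we may replace $f$ by its projection to the vectors fixed by $\Mat_{r-1,s+1}(A)$. This reduces the lemma to the group $\SL_{r-1}(A)$.

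For $r\geq4$ this group has property (T) \cite{BHV}. For $r=3$ we need Selberg's property for $\SL_2(A)$. If it failed, the sum over all levels of the spaces $\ell^2_0(\SL_2(A/\acar))$ would have almost invariant vectors. By continuity of induction \cite[App.~F]{BHV}, so would the sum of the spaces $L^2_0$ of the congruence quotients of $\SL_2(k_\infty)$. This contradicts the Ramanujan--Petersson conjecture for $\GL_2$ over $k$, proved by Drinfeld \cite{Dri2}.
\end{proof}

Let $S$ be the union of $S_H$ and of the matrices $E_{ij}(c)$ and $E_{ij}(cT)$, where $c\in\F_q$, $i\leq r$ and $j\neq i$. Call a row vector \emph{reduced} if it has the form $(a,0,\dots,0,b)$, with $a\in A$ monic, $b\in A^s$ and $|b|<|a|$.

\begin{lemm}\label{lem:euclid}
Let $\chi\in\mathcal{X}$ have its first $r$ coordinates not all zero. Then $\chi$ can be made reduced by at most $CX^2$ multiplications by elements of $S$, in such a way that all intermediate vectors have norm at most $X^2$.
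\end{lemm}

\begin{proof}
Euclid's algorithm reduces $\chi$, without leaving $\mathcal{X}$, by at most $Cx$ multiplications by matrices $E_{ij}(a)$ with $i\leq r$ and $|a|<X$. Choose $l\leq r$ different from $i$ and $j$. The identity
\[E_{ij}(cT^{m+1})=E_{il}(T)\,E_{lj}(cT^m)\,E_{il}(-T)\,E_{lj}(cT^m)^{-1}\]
and the same identity with $i$ and $l$ exchanged define by induction a word in $S$ for $E_{ij}(cT^m)$, of length at most $3\cdot2^m-2$.

The prefixes of the word for $E_{ij}(cT^{m+1})$ have the form $E_{il}(T)P$ or $E_{ij}(cT^{m+1})P$, where $P$ is a prefix of the word for $E_{lj}(cT^m)$. The $j$-th row of $P$ is that of the identity matrix. So, by induction, the entries of these prefixes have degree at most $m+1$. Expanding $a$ in monomials, we write $E_{ij}(a)$ as a word of length at most $3X$, all of whose prefixes have entries of absolute value less than $X$.
\end{proof}

\begin{lemm}\label{lem:pairs}
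Let $\chi_1,\chi_2\in\mathcal{X}$ and $g\in\Dhat_0$ be uniformly distributed and independent. The law of $(\chi_1g,\chi_2g)$ differs from the Haar measure of $(\Ahat^n)^2$ by at most $CX^{-1/6}$ in total variation.
\end{lemm}

\begin{proof}
Regard a pair of rows as a $2\times n$ matrix with columns $v_1,\dots,v_n$. Below, $\Lambda$ runs over the submodules of finite index $[\Lambda]$ in $A^2$, which we identify with the open submodules of $\Ahat^2$. Since $r\geq3$, for Haar-almost every matrix the columns $v_1,\dots,v_r$ generate such a $\Lambda$. The orbit of the matrix under $\Dhat_0$ is then determined by $\Lambda$ and by the classes of $v_{r+1},\dots,v_n$ modulo $\Lambda$. Both measures in the statement are invariant under $\Dhat_0$, so it suffices to compare the masses of these orbits.

For the pair $(\chi_1,\chi_2)$, the columns are independent and uniform in $\mathcal{B}:=\{v\in A^2:|v|<X\}$. The first $r$ columns have rank less than $2$ with probability at most $2/X$. The map $\mathcal{B}\to A^2/\Lambda$ is surjective if $[\Lambda]\leq X$. It is also surjective if $\Lambda\cap\mathcal{B}$ contains two independent vectors, because every vector is congruent modulo these two to a shorter vector. In particular, once $v_1,\dots,v_r$ generate $\Lambda$, the other columns are uniform modulo $\Lambda$.

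Let $P(\Lambda)$ be the probability that $v_1,\dots,v_r$ generate $\Lambda$, and put $Q(\Lambda):=\sum_{\Lambda'\subset\Lambda}P(\Lambda')$. Let $P_0(\Lambda)$ and $Q_0(\Lambda)=[\Lambda]^{-r}$ be the same quantities for the Haar measure. The preceding remarks give
\[0\leq Q_0(\Lambda)-Q(\Lambda)\leq\min\bigl([\Lambda]^{-3},2/X\bigr)\leq2X^{-1/6}[\Lambda]^{-5/2}.\]
By M\"obius inversion, $P(\Lambda)=\sum_{\Lambda'\subset\Lambda}\mu(\Lambda/\Lambda')\,Q(\Lambda')$, and likewise for $P_0$. Here $\mu$ is multiplicative over the primes $\pcar$. It takes the values $1$, $-1$ and $|\pcar|$ on $0$, $A/\pcar$ and $(A/\pcar)^2$, and it vanishes on the other $\pcar$-primary quotients of $A^2$. Hence
\[\sum_\Lambda|P(\Lambda)-P_0(\Lambda)|\leq2X^{-1/6}\sum_\Lambda[\Lambda]^{-5/2}\prod_\pcar\Bigl(1+\frac{|\pcar|+1}{|\pcar|^{5/2}}+\frac1{|\pcar|^4}\Bigr).\]
The sum on the right is $\zeta_A(5/2)\,\zeta_A(3/2)$ and the product converges.
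\end{proof}

\subsection{A linearity test}
For a probability measure $\nu$ on $\T^n$ and a row vector $\chi\in A^n$, put $\nuhat(\chi):=\int\psi(\chi\xi)\,d\nu(\xi)$. The next proposition says that an almost equivariant family of finite sets often passes close to an exactly equivariant point.

\begin{prop}\label{prop:test}
Let $(\nu_g)_{g\in\Dhat_0}$ be a locally constant family of probability measures on $\T^n$, each supported on at most $D$ points. Let $\theta>0$ and assume that
\begin{equation}\label{eq:hyp}
\int\bigl|\nuhat_{\gamma g}(\chi)-\nuhat_g(\chi\gamma)\bigr|\,dg\leq\theta\qquad\text{for all }\gamma\in S\text{ and all }|\chi|\leq X^2.
\end{equation}
Then there is $\zeta\in k^n/A^n$ such that
\[\int\nu_g\bigl(\{\xi:\|\xi-g\zeta\|<1/X\}\bigr)\,dg\geq D^{-2}-CR,\qquad\text{where }R:=X^{-1/6}+X^2\theta+\sqrt\theta.\]
\end{prop}

\begin{proof}
Almost every vector of $\Ahat^n$ has the form $\chi_0g$ with $g\in\Dhat_0$ and with a unique reduced $\chi_0$. The stabilizer of $\chi_0$ in $\Dhat_0$ is the closure $\widehat H$ of $H$. We can therefore define a measurable function $\Phi$ on $\Ahat^n$, with $|\Phi|\leq1$, by
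\[\Phi(\chi_0g):=\int_{\widehat H}\nuhat_{hg}(\chi_0)\,dh\]
on these vectors and by $0$ elsewhere. For $\chi\in A^n$ put
\[\mathcal{E}(\chi):=\int|\nuhat_g(\chi)-\Phi(\chi g)|\,dg.\]

Let $\chi_0\in\mathcal{X}$ be reduced. By \eqref{eq:hyp}, each element of $S_H$ moves the function $g\mapsto\nuhat_g(\chi_0)$ by at most $\sqrt{2\theta}$ in $L^2$. Lemma~\ref{lem:gap} gives $\mathcal{E}(\chi_0)\leq C\sqrt\theta$. Moreover, \eqref{eq:hyp} and the invariance of $dg$ show that $|\mathcal{E}(\chi\gamma)-\mathcal{E}(\chi)|\leq\theta$ for $\gamma\in S$ and $|\chi|\leq X^2$. By Lemma~\ref{lem:euclid}, we have $\mathcal{E}(\chi)\leq C(X^2\theta+\sqrt\theta)$ for all $\chi\in\mathcal{X}$ outside a subset of proportion $X^{-r}$. Hence
\begin{equation}\label{eq:mean}
\frac1{\#\mathcal{X}}\sum_{\chi\in\mathcal{X}}\mathcal{E}(\chi)\leq CR.
\end{equation}

The mean of $\psi(\chi\xi)$ over $\chi\in\mathcal{X}$ is $1$ if $\|\xi\|<1/X$ and $0$ otherwise. So, for each $g$, the mean over $\mathcal{X}^2$ of
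\[\nuhat_g(\chi_1)\,\nuhat_g(\chi_2)\,\overline{\nuhat_g(\chi_1+\chi_2)}\]
is the probability that three independent points with law $\nu_g$ lie in the same open ball of radius $1/X$. This probability is at least $D^{-2}$. We integrate over $g$, replace each $\nuhat_g(\chi)$ by $\Phi(\chi g)$ using \eqref{eq:mean}, and apply Lemma~\ref{lem:pairs}. This gives
\[\operatorname{Re}\iint\Phi(v_1)\,\Phi(v_2)\,\overline{\Phi(v_1+v_2)}\,dv_1\,dv_2\geq D^{-2}-CR.\]
We may assume that the right-hand side is positive.

Put $\widehat\Phi(\zeta):=\int\Phi(v)\,\psi(-v\zeta)\,dv$ for $\zeta\in k^n/A^n$. The left-hand side equals $\sum_\zeta|\widehat\Phi(\zeta)|^2\operatorname{Re}\widehat\Phi(\zeta)$, and $\sum_\zeta|\widehat\Phi(\zeta)|^2\leq1$. So some $\zeta$ satisfies $\operatorname{Re}\widehat\Phi(\zeta)\geq D^{-2}-CR$. By Lemma~\ref{lem:pairs} and \eqref{eq:mean} again, $\widehat\Phi(\zeta)$ differs by at most $CR$ from
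\[\frac1{\#\mathcal{X}}\sum_{\chi\in\mathcal{X}}\int\nuhat_g(\chi)\,\psi(-\chi g\zeta)\,dg=\int\nu_g\bigl(\{\xi:\|\xi-g\zeta\|<1/X\}\bigr)\,dg.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{th:div}}
Only $\Gdiv$ matters, so we may assume that $\Gamma$ is freely generated by points $\beta_1,\dots,\beta_s\in K$. We keep the normalizations of Section~\ref{sec:law}. Since $\phi[T]\subset K$, every $\gamma\in\Delta$ has $\gamma'\equiv1\bmod T$, so $\Delta\subset\Delta_0$. We first prove the theorem under the hypothesis
\begin{equation}\label{eq:cong}
\Delta\text{ contains a principal congruence subgroup of }\Delta_0,
\end{equation}
and then we show that \eqref{eq:cong} always holds.

Let $\alpha\in\Kbar\setminus\Gdiv$ and $D:=[L(\alpha):L]$. Both $L$ and $\Gdiv$ are stable under $\Aut(\Kbar/K)$. By Lemma~\ref{lem:conj} we may therefore assume that $\eta(\alpha)\leq C\,\hcan(\alpha)$. Let $X$ be the least power of $q$ with $X\geq C_1D^{12}$, where $C_1$ is large compared with all the constants $C$ below. It suffices to derive a contradiction from the inequality
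\begin{equation}\label{eq:small}
\eta(\alpha)\leq X^{-2r-3}.
\end{equation}

\medskip\noindent\emph{Step 1: an almost equivariant family.}
For $g\in\Dhat=\Gal(L/K_0)$, let $\nu_g$ be the law of $\xi(\sigma\alpha)\in\T^r\times0$ when $\sigma\in G$ is uniform among the extensions of $g$. This measure is supported on at most $D$ points and is locally constant in $g$.

Let $\gamma\in\Delta$ and let $\pi\in\Pi$ lie above $\gamma$ (Proposition~\ref{prop:Pi}). If $\sigma$ is uniform among the extensions of $g$, then $\pi\sigma$ is uniform among those of $\gamma g$. For $\chi\neq0$ we have $\psi(\chi\xi)=1$ as soon as $\|\xi\|\leq q^{-2}|\chi|^{-1}$. So \eqref{eq:Pi} gives
\begin{equation}\label{eq:equiv}
\int\bigl|\nuhat_{\gamma g}(\chi)-\nuhat_g(\chi\gamma)\bigr|\,dg\leq C_\gamma\,|\chi|^r\,\eta(\alpha),
\end{equation}
where the integral is over $\Dhat$.

Let $\rho_1,\dots,\rho_l$ represent the cosets in $\Delta_0/\Delta$, with $\rho_1=1$. By \eqref{eq:cong} they also represent $\Dhat_0/\Dhat$. Extend the family to $\Dhat_0$ by $\nu_{\rho_ig}:=(\rho_i)_*\nu_g$. For $\gamma\in\Delta_0$, write $\gamma\rho_i=\rho_j\gamma_1$ with $\gamma_1\in\Delta$. Then
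\[\nuhat_{\gamma\rho_ig}(\chi)-\nuhat_{\rho_ig}(\chi\gamma)=\nuhat_{\gamma_1g}(\chi\rho_j)-\nuhat_g(\chi\rho_j\gamma_1).\]
Hence \eqref{eq:equiv} holds for all $\gamma\in\Delta_0$, with the integral over $\Dhat_0$. In view of \eqref{eq:small}, the hypothesis \eqref{eq:hyp} is satisfied with $\theta=CX^{-3}$.

\medskip\noindent\emph{Step 2: a division point close to $\alpha$.}
We apply Proposition~\ref{prop:test}, in which now $R\leq CX^{-1/6}$. Restrict the resulting integral to a coset $\rho_i\Dhat$ on which the integrand has the largest mean. We obtain $\zeta\in k^n/A^n$ such that
\begin{equation}\label{eq:atom}
\PP\bigl(\|\xi(\sigma\alpha)-\sigma\zeta\|\leq C/X\bigr)\geq\frac1{2D^2},
\end{equation}
where $\sigma$ acts on $\zeta$ through $\Dhat$.

The last $s$ coordinates of $\xi(\sigma\alpha)$ are zero and those of $\sigma\zeta$ do not depend on $\sigma$. So we can lift $\zeta$ to a vector of $k^n$ with $|\zeta_{r+j}|\leq C/X$ for $1\leq j\leq s$. Put $\delta:=e(\zeta)\in\Gdiv$. If $a\in A$ is a common denominator of the coordinates of $\zeta$, then $\phi_a(\delta)=\sum_j\phi_{a\zeta_{r+j}}(\beta_j)$. Therefore
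\[\eta(\delta)\leq\sum_j|\zeta_{r+j}|^r\,\eta(\beta_j)\leq CX^{-r}.\]

\medskip\noindent\emph{Step 3: the contradiction.}
Put $\beta:=\alpha-\delta$. It is not a torsion point, because $\alpha\notin\Gdiv$, and $\eta(\beta)\leq CX^{-r}$.

For $\sigma\in G$ we have $\sigma\delta=e(\gamma\zeta)$ for any $\gamma\in\Delta$ close enough to $\sigma|_L$, and $\gamma\zeta$ has the same last $s$ coordinates as $\zeta$. So, by Lemma~\ref{lem:exp}(1), every $\sigma$ counted in \eqref{eq:atom} satisfies
\[|\sigma\delta-e(\xi(\sigma\alpha))|_0\leq C/X.\]
Take $\eps:=X^{-1/2}$. Using \eqref{eq:near} and then Proposition~\ref{prop:zero}, we get
\[\frac1{2D^2}\leq\PP\bigl(|\sigma\beta|_0\leq\eps\bigr)+C\eps^{-r}\eta(\alpha)\leq CX^{-1/6}\leq\frac{C}{C_1^{1/6}D^2}.\]
This is false for $C_1$ large. The theorem is thus proved under the hypothesis \eqref{eq:cong}.

\medskip\noindent\emph{Step 4: proof of \eqref{eq:cong}.}
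For $s=0$, the hypothesis follows from large monodromy and Theorem~\ref{th:BMS}. So Theorem~\ref{th:div} is established for $\Gamma=0$, and $K_0(\phi_\tors)$ has property (B,$\phi$).

Let $s\geq1$. The image of $\Delta$ in $\SL_r(A)$ is the monodromy group for $s=0$, so it contains a principal congruence subgroup, of level $\acar$ say. The kernel $N:=\Delta\cap\Mat_{r,s}(A)$ is stable under left multiplication by this image, hence by the matrices $E_{ij}(a)-1$ with $a\in\acar$. Let $N_0\subset A^s$ be the $A$-module generated by the rows of the elements of $N$. Then $N$ contains every matrix whose rows lie in $\acar^2N_0$.

Suppose that $N_0$ has rank less than $s$. Choose a non-zero column $b\in A^s$ with $Nb=0$, and put $\delta_m:=e(0,b/T^m)$. The stabilizer of $\delta_m$ in $\Delta$ has finite index and contains $N$. By Theorem~\ref{th:BMS}, it therefore contains all elements of $\Delta$ which act trivially on $\phi[\mathfrak{n}]$, for some non-zero ideal $\mathfrak{n}$. Since $\Delta$ is dense in $\Gal(L/K_0)$, we get $\delta_m\in K_0(\phi_\tors)$. But $\phi_{T^m}(\delta_m)=\sum_j\phi_{b_j}(\beta_j)$, so the $\delta_m$ are non-torsion points whose heights tend to $0$. This contradicts the case $\Gamma=0$.

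Hence $N_0$ has rank $s$, and $N$ contains $\Mat_{r,s}(\mathfrak{b})$ for some non-zero ideal $\mathfrak{b}$. Thus $\Delta$ has finite index in $\Delta_0$. By Theorem~\ref{th:BMS}, the group $\Delta\cap\SL_r(A)$ contains a principal congruence subgroup, and \eqref{eq:cong} follows. \qed

\begin{rema}
The hypothesis of non-isotriviality cannot be removed from Theorem~\ref{th:law}. For the Carlitz module, the division points of a non-torsion point generate a metabelian extension, and their heights are not bounded below.
\end{rema}

\begin{rema}
We have not optimized the exponent in Theorem~\ref{th:div}. The strong form of R\'emond's conjecture would give the exponent $1$. For a module defined over $\kbar$ the period lattice has no monodromy, so the group $\Pi$ carries no information and a different idea is needed.
\end{rema}

\end{document}
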